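\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\w}{\operatorname{wt}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}

\title{Completely regular $q$-ary codes from Kronecker products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For any prime power $q$, Rif\`a and Zinoviev showed that the Kronecker
product of two Hamming parity check matrices defines a completely
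transitive $q$-ary code, and they found its covering radius and its
intersection array. A short self-contained proof of these results is
given. One identity, applied to a coset leader, yields both the covering
radius and complete transitivity. One count, in which a single row of a
matrix varies, yields the whole intersection array.
\end{abstract}

\section{Introduction}

Let $C$ be a linear $[n,k,d]_q$-code, that is, a subspace of $\F_q^n$ of
dimension $k$ and minimum Hamming distance $d$. Write $\w(\bx)$ for the
Hamming weight of $\bx$, and call two vectors {\em neighbors} when they
differ in exactly one position. A vector of least weight in a coset
$\bx+C$ is a {\em leader} of that coset. Its weight is called the
{\em weight} of the coset and equals the distance $d(\bx,C)$ from $\bx$
to the code. The largest weight of a coset is the {\em covering radius}
$\rho$.

\begin{definition}\label{de:cr}
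The code $C$ is {\em completely regular} if cosets of equal weight always
have equal weight distributions.
\end{definition}

Sol\'e \cite{Sole} obtained completely regular codes of any covering
radius as direct sums of perfect codes. Rif\`a and Zinoviev \cite{Kron}
obtained, for each $q$, infinite families of completely transitive codes
with prescribed covering radius from Kronecker products of Hamming parity
check matrices (see \cite{Surv} for a survey). They write syndromes as
matrices and show, by reducing vectors with codewords of weight three,
that the weight of a coset is the rank of its syndrome. They then find
the intersection numbers $b_\ell$ and $c_\ell$ separately, the latter by
elimination in a rank-one perturbation of a diagonal matrix.

The closest later argument is in their paper \cite{Lift} on lifted
Hamming codes. There the syndrome is brought to diagonal form by
invertible matrices on both sides. After $b_\ell$ has been counted,
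$c_\ell$ is deduced from Landsberg's formula \cite{Land} for the number
$\mu_\ell$ of matrices of rank $\ell$ and from the relation
$\mu_{\ell-1}b_{\ell-1}=\mu_\ell c_\ell$. The same computation is applied
to Kronecker products in \cite{Same}. As observed there, the coset graph
is the bilinear forms graph, so one may also leave the counting to the
theory of that graph \cite{Dels}, \cite[Sec.~9.5]{BCN}.

The purpose of this paper is to prove the main result of \cite{Kron}
(its Theorem~1, together with the intersection array in its Theorem~2)
with fewer steps. There are two.
\begin{itemize}
\item A regrouping of terms (Proposition~\ref{prop:lead}) replaces the
reduction by codewords, the two inequalities between weight and rank,
and the diagonal form. It leads to Theorem~\ref{theo:1}, with
transitivity on the coset leaders themselves.
\item A count of the vectors inside and outside one subspace gives
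$b_\ell$ and $c_\ell$ together (Theorem~\ref{theo:2}). This is the larger
saving: there is no elimination, no enumeration of matrices by rank and
no double counting, and complete regularity need not be known in advance.
\end{itemize}
Only the basic facts on bases and dimension are assumed.

Several ingredients are borrowed. The matrix form of the syndrome, the
statement that coset weight equals rank, and the passage from invertible
to monomial matrices come from \cite{Kron}. The action on both sides of
the syndrome appears in \cite{Lift} and is classical for bilinear forms.
The regrouping is the usual proof that a shortest expression of a tensor
has independent factors. Transitivity on leaders is the counterpart of
the geodesic-transitivity of the bilinear forms graph, proved by
Hua \cite{Hua}. Finally, our count sorts neighbors by cliques of the
coset graph, as in the formulas of Bang, Hiraki and Koolen \cite{BHK}
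(see \cite[Lemma~4.1]{KoBa}) for graphs already known to be
distance-regular. None of these results is invoked in the proofs.

\section{Preliminary results}

Let $C(\ell)$ be the set of vectors at distance $\ell$ from $C$.

\begin{definition}\label{de:ia}
Suppose that, for $0\le\ell\le\rho$, each vector of $C(\ell)$ has exactly
$c_\ell$, $a_\ell$ and $b_\ell$ neighbors in $C(\ell-1)$, $C(\ell)$ and
$C(\ell+1)$, respectively. These are then the {\em intersection numbers}
of $C$, and $(b_0,\ldots,b_{\rho-1};c_1,\ldots,c_\rho)$ is its
{\em intersection array}.
\end{definition}

The existence of these numbers is equivalent to complete regularity
\cite{Neum}. We will verify both properties directly.

A {\em monomial map} of $\F_q^n$ permutes the coordinates and multiplies
them by nonzero scalars; its matrix is also called monomial. The group
$\Aut(C)$ consists of the monomial maps, possibly composed with field
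automorphisms, which preserve $C$. It permutes the cosets of $C$ and
preserves their weight distributions. Monomial maps will be enough for us.

\begin{definition}[\cite{Sole,GiPr}]\label{de:ct}
The code $C$ is {\em completely transitive} if its cosets form exactly
$\rho+1$ orbits under $\Aut(C)$.
\end{definition}

A parity check matrix of a Hamming $[n,n-m,3]_q$-code has
$n=(q^m-1)/(q-1)$ nonzero, pairwise nonproportional columns. They have
$q^m-1$ nonzero multiples in all, and therefore:
\begin{itemize}
\item[(H)] every nonzero vector of $\F_q^m$ is, in exactly one way, a
scalar multiple of a column.
\end{itemize}

\section{Kronecker product construction}

Let $A$ and $B$ be parity check matrices of Hamming codes over $\F_q$, of
sizes $m_a\times n_a$ and $m_b\times n_b$, where
\[
n_a=\frac{q^{m_a}-1}{q-1}\ge 3,\qquad n_b=\frac{q^{m_b}-1}{q-1}\ge 3 .
\]
Denote their columns by $\ba_j$ and $\bb_i$. In all that follows, $C$ is
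the code with parity check matrix $A\otimes B$.

The columns of $A\otimes B$ are the vectors $\ba_j\otimes\bb_i$. Cutting
such a column into $m_a$ blocks and placing them side by side gives the
$(m_b\times m_a)$ matrix $\bb_i\ba_j^t$. So, if a vector of length
$n_an_b$ is written as an $(n_b\times n_a)$ array $\bx=[x_{ij}]$, its
syndrome becomes
\begin{equation}\label{eq:syn}
S_{\bx}=\sum_{i,j}x_{ij}\,\bb_i\ba_j^t=B\,\bx\,A^t .
\end{equation}
Two vectors lie in the same coset of $C$ exactly when their syndromes
agree.

\begin{lem}\label{lem:one}
The map $\bx\mapsto S_{\bx}$ takes the vectors of weight one bijectively
onto the $(m_b\times m_a)$ matrices of rank one. In particular, every
$(m_b\times m_a)$ matrix is a syndrome.
\end{lem}

\begin{IEEEproof}
By (H), the column space of a matrix of rank one contains exactly one
$\bb_i$, so the matrix has a unique expression $\bb_i\bv^t$. By (H)
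again, $\bv=\xi\ba_j$ for a unique $j$ and a unique $\xi\ne0$. The last
claim holds because the matrices of rank one span all matrices.
\end{IEEEproof}

Thus a vector $\bx$ of weight $\ell$ is a sum of $\ell$ vectors of weight
one, and correspondingly
\begin{equation}\label{eq:sum}
\bx=\be_1+\cdots+\be_\ell,\qquad
S_{\bx}=\bu_1\bv_1^t+\cdots+\bu_\ell\bv_\ell^t,\qquad
\mbox{where } S_{\be_s}=\bu_s\bv_s^t .
\end{equation}

\begin{prop}\label{prop:lead}
If $\bx$ in (\ref{eq:sum}) is a coset leader, then
$\bu_1,\ldots,\bu_\ell$ are linearly independent, and so are
$\bv_1,\ldots,\bv_\ell$. Consequently, the weight of a coset is the rank
of its syndrome.
\end{prop}

\begin{IEEEproof}
Suppose, after renumbering, that $\bu_\ell=\sum_{s<\ell}\lambda_s\bu_s$.
Then
\[
S_{\bx}=\sum_{s<\ell}\bu_s\,(\bv_s+\lambda_s\bv_\ell)^t .
\]
By Lemma~\ref{lem:one}, the right side is the syndrome of a vector of
weight at most $\ell-1$, so $\bx$ is not a leader. The argument for the
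$\bv_s$ is symmetric.

Hence, for a leader, $S_{\bx}=UV^t$, where $U=[\bu_1\cdots\bu_\ell]$ is
injective on $\F_q^\ell$ and $V^t=[\bv_1\cdots\bv_\ell]^t$ maps onto
$\F_q^\ell$. Such a product has rank $\ell$.
\end{IEEEproof}

The main theorem follows, since any independent family of vectors can be
sent to any other of the same size by an invertible matrix.

\begin{theo}\label{theo:1}
For the code $C$ with parity check matrix $A\otimes B$:
\begin{enumerate}
\item the length is $n=n_an_b$, the dimension is $k=n-m_am_b$ and the
minimum distance is $d=3$;
\item the covering radius is $\rho=\min\{m_a,m_b\}$;
\item $\Aut(C)$ is transitive on the coset leaders of each weight, and
$C$ is completely transitive and completely regular.
\end{enumerate}
\end{theo}

\begin{IEEEproof}
1) By Lemma~\ref{lem:one} the syndrome map is onto, which gives $k$. The
vectors of weight one have distinct nonzero syndromes, so $d\ge3$. An
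array whose only nonzero row is a word of weight three in the Hamming
code defined by $A$ satisfies $\bx A^t=0$, so $d=3$.

2) By Lemma~\ref{lem:one} and Proposition~\ref{prop:lead}, the weights
of the cosets are the ranks of the $(m_b\times m_a)$ matrices, namely
$0,1,\ldots,\min\{m_a,m_b\}$.

3) Let $\bx$ and $\bx'$ be leaders of weight $\ell$, written as in
(\ref{eq:sum}), with primes for $\bx'$. By Proposition~\ref{prop:lead}
there are invertible matrices $P$ and $Q$ with $P\bu_s=\bu'_s$ and
$Q\bv_s=\bv'_s$ for all $s$. An invertible matrix permutes the
one-dimensional subspaces, so (H) gives monomial matrices $M$ and $N$
with $PB=BM$ and $QA=AN$. The map $\phi(\bz)=M\bz N^t$ permutes and
rescales the entries of an array, so it is monomial, and
\[
S_{\phi(\bz)}=(BM)\,\bz\,(AN)^t=P\,S_{\bz}\,Q^t .
\]
Hence $\phi\in\Aut(C)$. The vector $\phi(\be_s)$ has weight one and the
same syndrome as $\be'_s$, so it equals $\be'_s$. Therefore
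$\phi(\bx)=\bx'$.

It follows that the cosets of each of the $\rho+1$ weights form one
orbit, and so they have a common weight distribution.
\end{IEEEproof}

\begin{rem}
Both $P$ and $Q$ are needed. The proof in the arXiv version of
\cite{Kron} multiplies the syndrome on the left only. This preserves the
row space, so it cannot take $\operatorname{diag}(1,0)$ to
$\operatorname{diag}(0,1)$.
\end{rem}

It remains to find the intersection array. We sort the neighbors of an
array by the row in which they differ from it.

\begin{theo}\label{theo:2}
For $\ell=0,1,\ldots,\rho$, the code $C$ has the intersection numbers
\[
b_\ell=(q-1)\left(n_a-\frac{q^\ell-1}{q-1}\right)
\left(n_b-\frac{q^\ell-1}{q-1}\right),\qquad
c_\ell=\frac{q^\ell-1}{q-1}\,q^{\ell-1},
\]
and $a_\ell=(q-1)n_an_b-b_\ell-c_\ell$.
\end{theo}

\begin{IEEEproof}
Let $\bx\in C(\ell)$. The column space $W$ of $S_{\bx}$ has dimension
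$\ell$. Fix $i\in\{1,\ldots,n_b\}$, and let $L_i$ consist of $\bx$ and
of the neighbors which differ from $\bx$ in row $i$. By (\ref{eq:syn})
and (H), the syndromes of the vectors in $L_i$ are the matrices
$S_{\bx}+\bb_i\bv^t$, with each $\bv\in\F_q^{m_a}$ occurring once.

Write the columns of these matrices in a basis of $\F_q^{m_b}$ which
begins with $\bb_i$; this does not change ranks. Now the first row runs
once through $\F_q^{m_a}$, while the other rows stay fixed. Let $r$ be
the rank of the fixed rows. The whole matrix has rank $r$ if its first
row lies in their span, and rank $r+1$ otherwise. So, by
Proposition~\ref{prop:lead},
\begin{equation}\label{eq:count}
|L_i\cap C(r)|=q^r,\qquad |L_i\cap C(r+1)|=q^{m_a}-q^r,
\end{equation}
and this accounts for all of $L_i$.

The number $r$ is the dimension of the image of $W$ under deletion of the
first coordinate, a linear map whose kernel is spanned by $\bb_i$. Hence
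$r=\ell-1$ if $\bb_i\in W$, and $r=\ell$ otherwise. By (H), the first
case occurs for exactly $(q^\ell-1)/(q-1)$ indices $i$. Each neighbor of
$\bx$ lies in exactly one $L_i$, and $\bx$ itself lies in $C(\ell)$.
Summing (\ref{eq:count}) over $i$ therefore gives
\[
c_\ell=\frac{q^\ell-1}{q-1}\,q^{\ell-1},\qquad
b_\ell=\left(n_b-\frac{q^\ell-1}{q-1}\right)\left(q^{m_a}-q^\ell\right).
\]
These are the stated values, because $q^{m_a}-1=(q-1)n_a$. The rest of
the $(q-1)n_an_b$ neighbors lie in $C(\ell)$.
\end{IEEEproof}

\end{document}
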